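\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{The sharp $SL_2$ Kakeya maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the norm of the $SL_2$ Kakeya maximal operator on every $L^q(\R^3)$, up to constant factors. At the critical exponent $q=3$ it is $(\log\frac1\delta)^{2/3}$, where the best previous bound was $C_\epsilon\delta^{-\epsilon}$. Consequently the $\delta$-neighbourhood of an $SL_2$ Besicovitch set has volume $\gtrsim(\log\frac1\delta)^{-2}$. The main step is a weighted estimate for the light cone with no loss in the scale.
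\end{abstract}

\maketitle

\section{Introduction}

An \emph{$SL_2$ line} is a line in $\R^3$ on which the form $dz-x\,dy+y\,dx$ vanishes. These are the lines $(a,b,0)+\R(c,d,1)$ with $ad-bc=1$, together with the lines meeting the $z$-axis at a right angle. Throughout, $\delta>0$ is small, $\cL=\log(1/\delta)$, and $\T$ is a finite family of tubes of length $1$ and radius $\delta$ whose axes are $SL_2$ lines. We consider two spacing conditions.
\begin{itemize}
\item[(B)] Every tube of length $2$ and radius $r\in[\delta,1]$ contains at most $(r/\delta)^2$ members of $\T$.
\item[(W)] Every convex set $U$ contains at most $C_0\delta^{-2}|U|$ members of $\T$.
\end{itemize}
Tubes with $\delta$-separated directions satisfy (W) with an absolute constant $C_0$. The $SL_2$ Kakeya maximal problem asks for the best constant $K$ in
\begin{equation}\label{main}
\Big\|\sum_{T\in\T}c_T\one_T\Big\|_p\le K\Big(\delta^2\sum_{T\in\T}|c_T|^p\Big)^{1/p}.
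\end{equation}

\subsection*{Previous results}
F\"assler--Orponen \cite{FO} and Katz--Wu--Zahl \cite{KWZ} proved that $SL_2$ Besicovitch sets have dimension $3$. Harris \cite{H} proved \eqref{main} on the unit ball, under (B), with $p=4/3$ and $K=C_\epsilon\delta^{-\epsilon}$. He showed that $K$ must be unbounded for $p>1$, and must be at least a power of $1/\delta$ for $p>3/2$. Green, Harris and Ou \cite{GHO} reached $p=3/2$, again with $K=C_\epsilon\delta^{-\epsilon}$.

For arbitrary lines in $\R^3$, Wang and Zahl \cite{WZ} proved the Kakeya set conjecture. A recent preprint of OpenAI \cite{OAI} gives the Kakeya maximal conjecture, also with a factor $C_\epsilon\delta^{-\epsilon}$.

These results do not determine the true size of $K$. In the plane the sharp logarithm is known, by C\'ordoba \cite{Co} and Keich \cite{Ke}. In $\R^3$, Fern\'andez-Delgado--de la Salle \cite{FS} and Altaf \cite{Al} constructed Kakeya sets whose $\delta$-neighbourhoods have volume $O(\cL^{-2})$, and this order is conjectured to be optimal.

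\subsection*{New results}
Put
\[
K_p(\delta)=\begin{cases}\cL^{2-2/p},&1\le p\le 3/2,\\ \delta^{\frac3{2p}-1},&3/2<p\le\infty.\end{cases}
\]

\begin{theorem}\label{T1}
Let $1\le p\le\infty$. Inequality \eqref{main} holds with $K\lesssim K_p(\delta)$, on $\R^3$ under \textup{(W)} and on $B(0,1)$ under \textup{(B)}. In particular, in either case,
\[
\int\Big(\sum_{T\in\T}\one_T\Big)^{3/2}\lesssim\log(1/\delta)\,\delta^2\,\#\T .
\]
For every $p$ the order $K_p(\delta)$ is attained by tubes in $B(0,1)$ with $\delta$-separated directions.
\end{theorem}

Harris also asked whether $B(0,1)$ can be replaced by $\R^3$. Under (B) alone it cannot; see Remark~\ref{Rglobal}.

Let $f^*_\delta(v)$ be the supremum of the averages of $|f|$ over $SL_2$ tubes with direction $v$. Let $\cN_\delta$ denote the $\delta$-neighbourhood.

\begin{corollary}\label{C1}
The norm of $f\mapsto f_\delta^*$ from $L^q(\R^3)$ to $L^q(S^2)$ is comparable to $\cL^{2/q}$ for $3\le q\le\infty$, and to $\delta^{\frac12-\frac3{2q}}$ for $1\le q<3$.

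If $S\subset\R^3$ contains a unit $SL_2$ segment in each direction of a measurable set $U\subset S^2$, then $|\cN_\delta(S)|\gtrsim|U|\cL^{-2}$. For every compact $U\subset S^2\setminus\{(0,0,\pm1)\}$ there is such a compact set $S$ with $|\cN_\delta(S)|\lesssim_U\cL^{-2}$ for all small $\delta$.
\end{corollary}

Thus the conjectured sharp volume bound holds, and is attained, in the $SL_2$ class. We prove nothing about general lines.

The upper bounds come from a projection theorem. Identify $x=(x_0,x_1,x_2)$ with the polynomial $f_x(t)=x_0+x_1t+x_2t^2/2$, and put
\[
\pi_tx=(f_x(t),f_x'(t)).
\]
The kernel of $\pi_t$ is spanned by $(t^2/2,-t,1)$. Up to changes of coordinates, these are the projections along light rays studied in \cite{G+,H}. We write $\pi_t\nu$ for the pushforward of $\nu$, and identify absolutely continuous measures with their densities.

\begin{theorem}\label{T2}
Let $3/2\le p<2$ and $0<\epsilon<1/2$. Let $\mu$ be a measure whose support has diameter at most $R_0$, and suppose that $a(\rho):=\sup_x\rho^{-2}\mu(B(x,\rho))\le1$ for all $\rho>0$. If
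\[
A:=1+\sum_{\rho\in\{1,\frac12,\frac14,\dots\}}\rho^{\frac32-p}a(\rho)^{p-1-\epsilon}
\]
is finite, then for all $h\in L^p(\mu)$,
\[
\int_{-1}^1\|\pi_t(h\mu)\|_{L^p(\R^2)}^p\,dt\le C_{p,\epsilon,R_0}\,A\int|h|^p\,d\mu .
\]
\end{theorem}

The $L^p$ projection theorems of \cite{H,GHO} assume $\mu(B(x,r))\lesssim r^\alpha$ with $\alpha>2$. Theorem~\ref{T2} locates the threshold on the logarithmic scale.

\begin{corollary}\label{C2}
Consider compactly supported probability measures with $\mu(B(x,r))\lesssim r^2(\log\frac1r)^{-b}$ for $r<1/2$. If $b>2$, then $\pi_t\mu\in L^{3/2}$ for a.e.\ $t\in[-1,1]$. If $0<b<2$, there is such a measure with $|\pi_t(\operatorname{supp}\mu)|=0$ for every $t\in[-1,1]$.
\end{corollary}

Taking $1<b<2$ shows that finite $2$-energy does not force these projections to have positive area, in contrast with Marstrand's theorem.

\subsection*{Method and credits}
Refined decoupling loses a small power of the number of sectors involved. We therefore select the planks on which the measure is dense, and group the sectors by their angle to these planks. A group of $2^n$ sectors costs $2^{\epsilon n}$. The two-dimensional ball condition gives a transversality gain which pays for this. An entropy inequality then sums over all distances to the cone without loss.

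Lemma~\ref{Ldec} is a weighted form of refined decoupling \cite{GIOW,G+}; compare \cite{CIW}. Lemma~\ref{Lent} is a variant of the Chang--Wilson--Wolff inequality \cite{CWW}. The selection of planks is inspired by Fefferman's selection of trees \cite{Fe}. The duality between tubes and projections is that of \cite{Liu,FO,H}. The construction in Section~\ref{Ssharp} develops those of Sawyer \cite{Sa} and Keich \cite{Ke}. Apart from textbook harmonic analysis, the only result we use without proof is the decoupling inequality \eqref{BD}.

\section{Notation}

Implicit constants may depend on the exponents, on $C_0$ and $R_0$, and on fixed auxiliary functions. We write $w(E)=\int_Ew$, and $\|\nu\|$ for total mass. Define
\[
L_{t,s}x=(f_x(t),sf_x'(t),s^2f_x''(t)).
\]
Then $\det L_{t,s}=s^3$ and $L_{t+st',ss'}=L_{t',s'}L_{t,s}$. A \emph{$(t,s)$-plank} is a translate of $L_{t,s}^{-1}[-1,1]^3$. For $|t|\le4$ and $s\le1$ it has dimensions comparable to $1\times s^{-1}\times s^{-2}$, and it lies in a slab of width $O(1)$ with normal $(1,t,t^2/2)$.

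For a kernel $k$ put $k_{t,s}=s^3k\circ L_{t,s}$. For an interval $I=[t_I,t_I+|I|)$ put $L_I=L_{t_I,|I|}$ and $k_I=k_{t_I,|I|}$. Let
\[
\omega(x)=(1+|x|)^{-10},\qquad\Omega(x)=(1+|x|)^{-20}.
\]
If $\theta\subset I$ are intervals, then $\|L_\theta L_I^{-1}\|\lesssim1$. Hence $\omega_\theta(x-y)\lesssim\omega_\theta(x)(1+|L_Iy|)^{10}$, and so
\begin{equation}\label{conv}
\Omega_I*\omega_\theta\lesssim\omega_\theta\qquad(\theta\subset I).
\end{equation}
Tiling $\R^3$ by planks gives, for every positive measure $\nu$,
\begin{equation}\label{tile}
\|\nu*\omega_\theta\|_\infty\lesssim\sup\{\nu(P)/|P|:P\text{ a }(t_\theta,|\theta|)\text{-plank}\}.
\end{equation}

On the Fourier side put $Q(\xi)=\xi_1^2-2\xi_0\xi_2$, $\tau(\xi)=\xi_1/\xi_0$ and $d(\xi)=Q(\xi)/\xi_0^2$. If $\xi=L_{t,s}^*\eta$, then
\begin{equation}\label{scal}
\xi_0=\eta_0,\qquad\tau(\xi)=t+s\tau(\eta),\qquad d(\xi)=s^2d(\eta).
\end{equation}
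Let
\[
\cK=\{\xi:\tfrac12\le|\xi_0|\le2,\ |\tau(\xi)|\le1,\ \tfrac14\le d(\xi)\le4\}.
\]
A \emph{$\theta$-function} is an $L^2$ function with Fourier support in $L_\theta^*\cK$. Let $\cD$ be the set of dyadic intervals $\theta\subset[-4,4)$ with $|\theta|\le1$.

We use the cone decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD} in the following form. Fix $C$. If $G_0,\dots,G_{D-1}\in L^2(\R^3)$ and $\widehat{G_i}$ is supported in
\[
\{\tfrac14\le|\xi_0|\le4,\ |\tau-i/D|\le C/D,\ |d|\le C/D^2\},
\]
then
\begin{equation}\label{BD}
\Big\|\sum_iG_i\Big\|_6^6\le C_\epsilon D^\epsilon\Big(\sum_i\|G_i\|_6^2\Big)^3 .
\end{equation}

\section{Two weighted inequalities}

\begin{lemma}\label{Ldec}
Divide a dyadic interval $I$ into $2^n$ equal intervals $\theta$, and let $g_\theta$ be $\theta$-functions. If $0\le v\le1$ and $\epsilon>0$, then
\[
\int\Big|\sum_\theta g_\theta\Big|^2v\lesssim2^{\epsilon n}\Big(\sum_\theta\|g_\theta\|_2^2\Big)^{1/3}\Big(\sum_\theta\int|g_\theta|^2\,(v*\omega_\theta)\Big)^{2/3}.
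\]
\end{lemma}

\begin{proof}
Let $D=D(\epsilon)$ be a large power of two. Enlarging $I$ by a factor at most $D$ and adding zero functions, we may assume that $2^n$ is a power of $D$. Put $\tilde\omega(x)=\omega(x/D^2)$ and $m_\theta=|g_\theta|^2*\tilde\omega_\theta$. For a dyadic interval $J\subset I$ which is a union of $\theta$'s, let
\[
g_J=\sum_{\theta\subset J}g_\theta,\qquad m_J=\sum_{\theta\subset J}m_\theta,\qquad\Phi(J)=\int|g_J|^6m_J^{-2}.
\]
Intervals with $m_J\equiv0$ are omitted; for the others $m_J>0$ everywhere. We claim that if $J$ is divided into $D$ equal intervals $J'$, each a union of $\theta$'s, then
\begin{equation}\label{step}
\Phi(J)\le C_\epsilon D^\epsilon\sum_{J'}\Phi(J'),
\end{equation}
with $C_\epsilon$ independent of $D$.

After the change of variables $L_J$ we may take $J=[0,1)$. Then, with an absolute constant $C$,
\begin{equation}\label{slow}
m_\theta(x+y)\le C(1+|y|/D^2)^{10}m_\theta(x)\qquad(\theta\subset J).
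\end{equation}
Tile $\R^3$ by cubes $\Delta$ of side $D^2$ and centre $c_\Delta$. Fix a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-1,1]^3$ and with $\hat\varphi$ supported in $B(0,1/100)$. Put $\varphi^\Delta(x)=\varphi((x-c_\Delta)/D^2)$. By \eqref{scal}, inequality \eqref{BD} applies to the functions $\varphi^\Delta g_{J'}$. With H\"older's inequality it gives
\[
\int_\Delta|g_J|^6\le C_\epsilon D^\epsilon\,m_J(c_\Delta)^2\sum_{J'}m_{J'}(c_\Delta)^{-2}\|\varphi^\Delta g_{J'}\|_6^6 .
\]
Divide by $m_J(c_\Delta)^2$, use \eqref{slow} on both sides, and sum over $\Delta$. This proves \eqref{step}.

Choose $D$ with $C_\epsilon\le D^\epsilon$ and iterate \eqref{step}. We have $g_\theta=g_\theta*k_\theta$ for a fixed Schwartz function $k$, so $|g_\theta|^2\lesssim m_\theta$. Therefore
\[
\Phi(I)\le2^{2\epsilon n}\sum_\theta\Phi(\theta)\lesssim2^{2\epsilon n}\sum_\theta\|g_\theta\|_2^2 .
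\]
Finally $\int|g_I|^2v\le\Phi(I)^{1/3}(\int m_Iv^{3/2})^{2/3}$. Since $v^{3/2}\le v$ and $\tilde\omega\le D^{20}\omega$, the lemma follows.
\end{proof}

\begin{lemma}\label{Lent}
Fix a compact set $\mathcal A\subset\R^3$ disjoint from the line $\{\eta_1=\eta_2=0\}$. Let $P$ be a $(t,\sigma)$-plank, let $0<b\le1/2$, and let $M\ge b|P|$. Let $s$ range over finitely many consecutive powers of two, all at least $\sigma$. Suppose that $0\le v_s\le\one_P$, that $\int v_s\le M$, and that $v_s$ increases as $s$ decreases. If $h_s\in L^2$ has Fourier support in $L_{t,s}^*\mathcal A$, then
\[
\Big(\sum_s\Big|\int h_sv_s\Big|\Big)^2\lesssim_{\mathcal A}M\log(1/b)\sum_s\int|h_s|^2\,(v_s*\Omega_{t,s}).
\]
\end{lemma}

\begin{proof}
After a translation and the change of variables $L_{t,1}$, we may assume that $t=0$ and that $P$ is centred at $0$. Let $\gamma_u$ be the centred Gaussian probability measure on the plane $x_0=0$ with covariance $\operatorname{diag}(u^{-2},u^{-4})$. Put $\Ent X=\int_{\R^3}X\log X$.

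For bounded, compactly supported $v\ge0$, the function $X=v*\gamma_u$ satisfies $-u\partial_uX=u^{-2}\partial_1^2X+2u^{-4}\partial_2^2X$. Integration by parts in each plane $x_0=\text{const}$ gives
\[
u\frac d{du}\Ent(v*\gamma_u)=\mathcal I(v,u):=\int_{\{X>0\}}\frac{|u^{-1}\partial_1X|^2+2|u^{-2}\partial_2X|^2}{X}.
\]
So for each $s$ there is $u_s\in[s/2,s]$ with
\[
\mathcal I(v_s,u_s)\le2\big[\Ent(v_s*\gamma_s)-\Ent(v_s*\gamma_{s/2})\big].
\]

All these convolutions take values in $[0,1]$. On that interval $X\log X$ is nonpositive and has derivative at most $1$. Thus, for consecutive indices $s$ and $s/2$,
\[
\Ent(v_{s/2}*\gamma_{s/2})-\Ent(v_s*\gamma_{s/2})\le\int(v_{s/2}-v_s).
\]
Let $s_*$ be the least index and $X_*=v_{s_*}*\gamma_{s_*/2}$. Telescoping gives $\sum_s\mathcal I(v_s,u_s)\le2(M-\Ent X_*)$.

Apply the inequality $-X\log X\le-X\log Y+Y$ with $Y=b\exp(-|L_{0,\sigma}x|)$. We have $\int Y\lesssim b|P|\le M$. Also $\int X_*(x)|L_{0,\sigma}x|\,dx\lesssim M$, because $s_*\ge\sigma$. Hence $-\Ent X_*\lesssim M\log(1/b)$, and
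\begin{equation}\label{fisher}
\sum_s\mathcal I(v_s,u_s)\lesssim M\log(1/b).
\end{equation}

By the assumption on $\mathcal A$, there are Schwartz functions $k^1,k^2$ such that
\[
e^{-2\pi^2(\eta_1^2+\eta_2^2)}\sum_{l=1}^22\pi i\eta_l\,\widehat{k^l}(\eta)=1\quad\text{on }\bigcup_{1\le c\le2}L_{0,c}^*\mathcal A .
\]
With $u=u_s$, it follows that $h_s=\gamma_u*\sum_lu^{-l}\partial_l(k^l_{0,u}*h_s)$. Integration by parts and Cauchy--Schwarz give
\begin{align*}
\Big|\int h_sv_s\Big|^2&\le\mathcal I(v_s,u)\sum_l\int|k^l_{0,u}*h_s|^2\,(v_s*\gamma_u)\\
&\lesssim\mathcal I(v_s,u)\int|h_s|^2\,(v_s*\Omega_{0,s}).
\end{align*}
Here we used $|k^l_{0,u}|\lesssim\Omega_{0,s}$ and $\gamma_u*\Omega_{0,s}\lesssim\Omega_{0,s}$. Take square roots, sum in $s$, and apply Cauchy--Schwarz and \eqref{fisher}.
\end{proof}

\section{A cone estimate with no loss in the scale}

\begin{proposition}\label{Pkey}
Let $\Lambda\ge1$, $\kappa>0$ and $0<\epsilon<1/2$. Let $w\in L^1(\R^3)$ satisfy $0\le w\le1$ and $w(B(x,r))\le\Lambda r^2$ for all $x$ and all $r\ge1$. Let $g_\theta$, $\theta\in\cD$, be $\theta$-functions, finitely many of them nonzero, with
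\[
\sum_\theta\|g_\theta\|_2^2\le\cE,\qquad\sum_\theta\int|g_\theta|^2\,(w*\omega_\theta)\le\kappa\cE .
\]
Then $g=\sum_\theta g_\theta$ satisfies
\begin{equation}\label{key}
\Big|\int gw\Big|^2\lesssim\Lambda^\epsilon\kappa^{\frac23-\epsilon}\,\cE\,\|w\|_1 .
\end{equation}
\end{proposition}

Note that the intervals $\theta$ may have arbitrarily many different lengths.

\begin{proof}
It suffices to find a set $Z$ with $w(Z)\le\frac12\|w\|_1$ such that $|\int_{Z^c}gw|^2$ is bounded by the right side of \eqref{key}. Indeed, $w\one_Z$ satisfies the same hypotheses and $g$ is bounded, so we can repeat the argument and sum a geometric series.

In this proof all planks have $t\in[-4,4]$ and dyadic $\sigma\le1$.

\smallskip\noindent\emph{Step 1: selection of planks.}
For each $j\ge1$ separately, construct a family $\cP_j$ as follows. Call a plank $P$ eligible if the set $E_P$, obtained by removing from $P$ the planks already in $\cP_j$, satisfies
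\[
w(E_P)\ge2^{-j}|P| .
\]
Add to $\cP_j$ an eligible plank with the least possible $\sigma$. Record its parameters $(t_P,\sigma_P)$ and the set $E_P$, and repeat. Since $|P|=8\sigma^{-3}$ and $w\in L^1$, a least $\sigma$ exists and the process stops. The sets $E_P$, $P\in\cP_j$, are disjoint, and $\sigma_P$ is nondecreasing in the order of selection.

Let $U_j(\sigma)$ be the union of the $E_P$ with $P\in\cP_j$ and $\sigma_P\le\sigma$, and let $U_0(\sigma)=\emptyset$. The selection rule for $j\ge1$, and the bound $w\le1$ for $j=0$, give
\begin{equation}\label{stop}
w(P'\setminus U_j(\sigma))\le2^{-j}|P'|\qquad\text{for every $(t,\sigma)$-plank }P'.
\end{equation}

Let $c>0$ be a small absolute constant. For $P\in\cP_j$, let $Z_P$ be the set of $x\in E_P$ such that
\[
w(E_P\cap B(x,r))<c4^{-j}r^2\quad\text{for some dyadic }r\in[1,1/\sigma_P].
\]
Each such ball satisfies $|P\cap B(x,r)|\gtrsim r^2$. By the Besicovitch covering theorem,
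\[
w(Z_P)\lesssim c4^{-j}|P|\le c2^{-j}w(E_P).
\]
Let $Z$ be the union of the $Z_P$ over all $j$ and all $P\in\cP_j$. If $c$ is small, then $w(Z)\le\frac12\|w\|_1$.

For $P\in\cP_j$ and $\sigma_P\le\sigma\le1$, let $v_{P,\sigma}$ be the restriction of $w$ to
\[
E_P\setminus\big(Z\cup U_0(\sigma)\cup\dots\cup U_{j-1}(\sigma)\big).
\]
It increases as $\sigma$ decreases. By \eqref{stop}, $w$ vanishes a.e.\ outside $\bigcup_jU_j(\sigma)$. Hence, for each $\sigma$,
\begin{equation}\label{part}
w\one_{Z^c}=\sum_{j\ge1}\ \sum_{P\in\cP_j:\ \sigma_P\le\sigma}v_{P,\sigma}\qquad\text{a.e.}
\end{equation}

\smallskip\noindent\emph{Step 2: decomposition by angle.}
Call a dyadic interval $I$ \emph{far} from $t$ if $\dist(t,I)\ge|I|$. Let $\cW_0(t,s)$ consist of the dyadic intervals of length $s$ whose parent is not far from $t$. For $n\ge1$, let $\cW_n(t,s)$ consist of the members of $\cW_0(t,s)$ which are far from $t$. Each of these families has $O(1)$ members, all within distance $3s$ of $t$.

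Dyadic subintervals of far intervals are far. So each dyadic interval of length $\sigma$ lies in exactly one member of $\bigcup_{n\ge0}\cW_n(t,2^n\sigma)$. Put
\[
g_{I,\sigma}=\sum_{\theta\subset I,\ |\theta|=\sigma}g_\theta,\qquad h_{P,\sigma,n}=\sum_{I\in\cW_n(t_P,2^n\sigma)}g_{I,\sigma}.
\]
By \eqref{part},
\[
\int_{Z^c}gw=\sum_{j\ge1}\sum_{n\ge0}S_{j,n},\qquad S_{j,n}=\sum_{P\in\cP_j}\ \sum_{\sigma_P\le\sigma\le1}\int h_{P,\sigma,n}\,v_{P,\sigma}.
\]

Fix $j$ and $n$, and write $s=2^n\sigma$. Suppose that $L_{t_P,s}^*\eta$ lies in the Fourier support of $h_{P,\sigma,n}$. By \eqref{scal}, $\frac12\le|\eta_0|\le2$, $|\tau(\eta)|\le5$ and $0\le d(\eta)\le4$. Moreover $d(\eta)\ge\frac14$ if $n=0$, and $|\tau(\eta)|\ge\frac12$ if $n\ge1$. So $\eta$ lies in a fixed compact set which avoids the line $\{\eta_1=\eta_2=0\}$.

Apply Lemma~\ref{Lent} to each $P\in\cP_j$, with $M=w(E_P)$ and $b=2^{-j}$. Then use Cauchy--Schwarz in $P$ and $\sum_Pw(E_P)\le\|w\|_1$. Since $\Omega_{t_P,s}\sim\Omega_I$ for $I\in\cW_n(t_P,s)$, we obtain
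\[
|S_{j,n}|^2\lesssim j\|w\|_1\sum_\sigma\sum_{|I|=2^n\sigma}\int|g_{I,\sigma}|^2\,(V^I*\Omega_I).
\]
Here $V^I$ is the sum of $v_{P,\sigma}$ over those $P\in\cP_j$ with $\sigma_P\le\sigma$ and $I\in\cW_n(t_P,2^n\sigma)$. Note that
\begin{equation}\label{VI}
V^I\le w\one_{\R^3\setminus U_{j-1}(\sigma)}\le1 .
\end{equation}
Now apply Lemma~\ref{Ldec}, with $\epsilon/8$ in place of $\epsilon$ and with $v$ a constant multiple of $V^I*\Omega_I$. Use \eqref{conv}, and then H\"older's inequality in $(\sigma,I)$. Writing $I(\theta)$ for the dyadic ancestor of $\theta$ of length $2^n|\theta|$, we get
\begin{equation}\label{Sjn}
|S_{j,n}|^2\lesssim j\,2^{\epsilon n/8}\|w\|_1\,\cE^{1/3}\Big(\sum_{\theta\in\cD}\int|g_\theta|^2\,(V^{I(\theta)}*\omega_\theta)\Big)^{2/3}.
\end{equation}

\smallskip\noindent\emph{Step 3: transversality.}
We claim that
\begin{equation}\label{three}
V^{I(\theta)}*\omega_\theta\lesssim\min\{w*\omega_\theta,\ 2^{-j},\ \Lambda4^j2^{-n}\}.
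\end{equation}
The first bound follows from \eqref{VI}. The second follows from \eqref{VI}, \eqref{stop} and \eqref{tile}. The third is trivial for $n=0$, so let $n\ge1$.

Let $\sigma=|\theta|$ and $r=1/\sigma$, and let $P'$ be a $(t_\theta,\sigma)$-plank. Cover $P'$ by $O(r)$ balls $B$ of radius $r$. Suppose that $P$ occurs in the sum defining $V^{I(\theta)}$, and that $v_{P,\sigma}$ is nonzero at some point of $B$. That point lies in $E_P\setminus Z_P$, and $r\le1/\sigma_P$. Hence $w(E_P\cap2B)\ge c4^{-j}r^2$. The sets $E_P$ are disjoint and $w(2B)\le4\Lambda r^2$, so there are $O(\Lambda4^j)$ such $P$ for each $B$.

Each such $P$ has $|t_P-t_\theta|\ge2^n\sigma$. Thus $P$ and $P'$ lie in slabs of width $O(1)$ which make an angle $\gtrsim2^n\sigma$, and
\[
|P\cap P'\cap B|\lesssim r/(2^n\sigma)=2^{-n}r^2 .
\]
Summing over $P$ and $B$ gives $\int_{P'}V^{I(\theta)}\lesssim\Lambda4^j2^{-n}|P'|$. By \eqref{tile}, this proves \eqref{three}.

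\smallskip\noindent\emph{Step 4: summation.}
We have
\[
\min\{2^{-j},\Lambda4^j2^{-n}\}\le(2^{-j})^{3/4}(\Lambda4^j2^{-n})^{1/4}=(\Lambda2^{-j-n})^{1/4}.
\]
So the sum over $\theta$ in \eqref{Sjn} is $\lesssim\cE\min\{\kappa,(\Lambda2^{-j-n})^{1/4}\}$. Therefore
\[
|S_{j,n}|^2\lesssim j\,2^{\epsilon n/8}(\Lambda2^{-j-n})^{\epsilon/4}\kappa^{\frac23-\epsilon}\,\cE\,\|w\|_1 .
\]
The square roots are summable in $j$ and $n$, which completes the proof.
\end{proof}

The sets $L_\theta^*\cK$, $\theta\in\cD$, lie in a fixed closed ball $B_*$. Fix a nonnegative $\chi\in C_c^\infty(B(0,1))$ with $\hat\chi\ne0$ on $B_*$, $\|\chi\|_\infty\le1$ and $\|\chi\|_1\le1/4$.

\begin{corollary}\label{Cen}
Let $\phi$ be a Schwartz function with $\hat\phi$ supported in $\cK$, and let $\Lambda\ge1$. Let $\nu\neq0$ be a finite positive measure with $\nu(B(x,1))\le1$ and $\nu(B(x,r))\le\Lambda r^2$ for all $x$ and all $r\ge1$. Then for $0\le q<2/3$ and $\epsilon>0$,
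\[
\sum_{\theta\in\cD}\int|\nu*\phi_\theta|^2\,(\nu*\omega_\theta)^{-q}\lesssim\Lambda^\epsilon\|\nu\| .
\]
\end{corollary}

\begin{proof}
We may assume that $\epsilon<\min\{1/2,2/3-q\}$. The function $w=\nu*\chi$ satisfies the hypotheses of Proposition~\ref{Pkey}. Take a Schwartz function whose Fourier transform is $1/\hat\chi$ on $B_*$, and let $k^\theta$ be its convolution with $\phi_\theta$. Then $\nu*\phi_\theta=w*k^\theta$. Since $\|L_\theta\|\lesssim1$, we have $|k^\theta|\lesssim\Omega_\theta$ and $\chi*\omega_\theta\lesssim\omega_\theta$.

For $\theta$ in a finite subset of $\cD$, put
\[
H_\theta=\one_{\{\nu*\omega_\theta\le\kappa\}}\overline{\nu*\phi_\theta},\qquad g_\theta=H_\theta*k^\theta(-\,\cdot),\qquad\cE=\sum_\theta\|H_\theta\|_2^2 .
\]
The $g_\theta$ are $\theta$-functions, and $\cE=\int w\sum_\theta g_\theta$. Also $|g_\theta|^2\lesssim|H_\theta|^2*\Omega_\theta$. With \eqref{conv}, this gives $\sum\|g_\theta\|_2^2\lesssim\cE$ and $\sum\int|g_\theta|^2(w*\omega_\theta)\lesssim\kappa\cE$.

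Proposition~\ref{Pkey} yields $\cE^2\lesssim\Lambda^\epsilon\kappa^{2/3-\epsilon}\cE\|\nu\|$. Since the finite subset was arbitrary,
\[
\sum_{\theta\in\cD}\int_{\{\nu*\omega_\theta\le\kappa\}}|\nu*\phi_\theta|^2\lesssim\Lambda^\epsilon\kappa^{\frac23-\epsilon}\|\nu\| .
\]
We have $0<\nu*\omega_\theta\lesssim1$. Multiply by $\kappa^{-q}$ and sum over dyadic $\kappa\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

We have $\widehat{\pi_t\nu}(\eta)=\hat\nu(\xi)$, where
\[
\xi=\pi_t^*\eta=(\eta_0,\ t\eta_0+\eta_1,\ t^2\eta_0/2+t\eta_1).
\]
At this point $Q(\xi)=\eta_1^2$ and $\tau(\xi)=t+\eta_1/\eta_0$. The map $(t,\eta)\mapsto\xi$ has Jacobian $|\eta_1|$ and is, up to null sets, two-to-one onto $\{Q>0\}$. So for $\Theta\ge0$,
\begin{equation}\label{jac}
\int_\R\int_{\R^2}\Theta(\pi_t^*\eta)\,d\eta\,dt=2\int_{\{Q>0\}}\Theta\,Q^{-1/2}\,d\xi .
\end{equation}

Choose nonnegative $\beta\in C_c^\infty(\frac12,2)$ and $\zeta\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\beta(2^ks)=1$ for $s>0$ and $\sum_{k\in\mathbb Z}\zeta(s-k)=1$ for $s\in\R$. Define Schwartz functions $\psi,\phi$ with Fourier support in $\cK$ by
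\[
\hat\psi=\beta(|\xi_0|)\,\zeta(\tau)\,\beta(\sqrt d),\qquad\hat\phi=\hat\psi/(Q\hat\chi).
\]
Write $k_\theta^\rho(x)=\rho^{-3}k_\theta(x/\rho)$. If $|\theta|=\sigma$, then $\pi_t(\nu*\psi^\rho_\theta)$ is obtained from $\pi_t\nu$ by the Fourier multiplier
\begin{equation}\label{mult}
\beta(\rho|\eta_0|)\ \zeta\Big(\frac{t+\eta_1/\eta_0-t_\theta}{\sigma}\Big)\ \beta\Big(\frac{|\eta_1|}{\sigma|\eta_0|}\Big).
\end{equation}
This vanishes unless $|t-t_\theta|<3\sigma$. It is supported where $|\eta_0|\sim1/\rho$ and $|\eta_1|\sim\sigma/\rho$.

Let $\cM$ be the strong maximal operator on $\R^2$, taken over rectangles parallel to the axes.

\begin{lemma}\label{Lloc}
Let $1<p<2$, and let $\nu\ne0$ be a finite positive measure. With $\ell=\rho|\theta|^{-2}$,
\[
\iint|\pi_t(\nu*\psi_\theta^\rho)|^2(\cM\pi_t\nu)^{p-2}\,dy\,dt\lesssim|\theta|\,\ell^{p-1}\int|\nu*\phi_\theta^\rho|^2(\nu*\omega_\theta^\rho)^{p-2}\,dx .
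\]
\end{lemma}

\begin{proof}
Let $\sigma=|\theta|$. We have $\pi_{t'}L_\theta=\operatorname{diag}(1,\sigma)\pi_{t_\theta+\sigma t'}$, and $\cM$ commutes with diagonal dilations. Replace $\nu$ by its pushforward under $\rho^{-1}L_\theta$, and $(\rho,\theta)$ by $(1,[0,1))$. This multiplies the left integral by $\sigma^{-1}(\rho^2/\sigma)^{p-1}$ and the right integral by $(\rho/\sigma)^{3(p-1)}$. So we may assume that $\rho=1$ and $\theta=[0,1)$. Then only $|t|\le3$ contributes.

Put $H=\nu*\phi$ and $u=\nu*\omega$. Then $\nu*\psi=k*H$, where $\hat k=Q\hat\chi$, so $k$ is supported in $B(0,1)$. For $|t|\le3$,
\[
u(x)\lesssim\int(1+|\pi_tx-\pi_tx'|)^{-10}\,d\nu(x')\lesssim(\cM\pi_t\nu)(\pi_tx).
\]
Suppose that $\cM\pi_t\nu(y)\le\lambda$. Then $u\le C\lambda$ on the $1$-neighbourhood of the line $\pi_t^{-1}(y)$. So $\pi_t(k*H)(y)$ is unchanged if $H$ is replaced by $H\one_{\{u\le C\lambda\}}$.

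By Plancherel's theorem, \eqref{jac}, and the boundedness of $|Q|^{3/2}|\hat\chi|^2$, it follows that
\[
\iint_{\{\cM\pi_t\nu\le\lambda\}}|\pi_t(\nu*\psi)|^2\,dy\,dt\lesssim\int_{\{u\le C\lambda\}}|H|^2 .
\]
Multiply by $\lambda^{p-3}$ and integrate over $\lambda>0$.
\end{proof}

We now prove the theorem. We may assume that $h\ge0$ and $\nu:=h\mu\ne0$. Convolving $\mu$ and $\nu$ with the same smooth probability density does not increase $a(\rho)$. By Jensen's inequality it does not increase $\int(d\nu/d\mu)^pd\mu$. By weak compactness in $L^p$, we may therefore assume that $\mu$ and $\nu$ have smooth compactly supported densities. Then $F(t,y)=\pi_t\nu(y)$ lies in $L^p([-1,1]\times\R^2)$. All norms in $(t,y)$ are taken on this set.

For dyadic $\rho\le1$ and $\theta\in\cD$, let $F_{\rho,\theta}=\pi_t(\nu*\psi_\theta^\rho)$. Write
\[
F=G+\sum_{\rho,\theta}F_{\rho,\theta},
\]
where the sum converges in $L^2(\R^2)$ for each $t$.

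\subsection*{The part away from the cone}
By \eqref{mult}, $G$ is obtained from $F$ by the multiplier
\[
1-\sum_{\rho\le1}\beta(\rho|\eta_0|)\sum_{\sigma\le1}\beta\Big(\frac{|\eta_1|}{\sigma|\eta_0|}\Big).
\]
This agrees a.e.\ with a Mikhlin multiplier supported in $\{|\eta|\le2\}\cup\{|\eta_1|\ge|\eta_0|\}$. Hence the linear map $h\mapsto G$ is bounded from $L^1(\mu)$ to $L^{1,\infty}$.

If $|\eta_1|\ge|\eta_0|$ and $|t|\le1$, then $Q(\xi)^{1/2}\gtrsim|\xi|$. So \eqref{jac} and the Fourier formula for the Riesz energy give
\begin{align*}
\|G\|_2^2&\lesssim\|h\|_{L^1(\mu)}^2+\int|\widehat{h\mu}(\xi)|^2\frac{d\xi}{|\xi|}\\
&\lesssim\iint\frac{|h(x)h(x')|}{|x-x'|^2}\,d\mu(x)\,d\mu(x')\lesssim A\int|h|^2d\mu .
\end{align*}
The last step is Schur's test, since $\int|x-x'|^{-2}d\mu(x')\lesssim1+\sum_{\rho\le1}a(\rho)\le A$. Marcinkiewicz interpolation now gives
\[
\|G\|_p^p\lesssim A^{p-1}\int h^pd\mu\le A\int h^pd\mu .
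\]

\subsection*{The part near the cone}
For each $t$, $\rho$ and $\sigma$, only $O(1)$ intervals $\theta$ of length $\sigma$ contribute. So the two-parameter Littlewood--Paley inequality in $y$ applies. Together with H\"older's inequality it gives
\[
\Big\|\sum_{\rho,\theta}F_{\rho,\theta}\Big\|_p^p\lesssim\iint\Big(\sum_{\rho,\theta}|F_{\rho,\theta}|^2\Big)^{p/2}\le\Big(\sum_\rho W_\rho\Big)^{p/2}\|\cM F\|_p^{p(1-p/2)},
\]
where
\[
W_\rho=\sum_{\theta\in\cD}\iint|F_{\rho,\theta}|^2(\cM F)^{p-2}.
\]
We have $\|\cM F\|_p\lesssim\|F\|_p<\infty$. By Young's inequality we can absorb this factor, obtaining $\|F\|_p^p\lesssim\|G\|_p^p+\sum_\rho W_\rho$. It remains to prove that, with $a=a(\rho)$,
\begin{equation}\label{Wrho}
W_\rho\lesssim\rho^{\frac32-p}a^{p-1-\epsilon}\int h^pd\mu .
\end{equation}

For $k\in\mathbb Z$ let $\nu_k$ be the restriction of $\nu$ to $\{2^{k-1}<h\le2^k\}$; we omit those $k$ with $\nu_k=0$. Put $\lambda_k=2^ka/\rho$. Suppressing $\theta$ from the notation, put
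\[
H_k=\nu_k*\phi_\theta^\rho,\qquad u_k=\nu_k*\omega_\theta^\rho,\qquad H=\sum_kH_k,\qquad u=\sum_ku_k .
\]
Apply Corollary~\ref{Cen}, with $\Lambda=1/a$, to the pushforward of $(2^ka\rho^2)^{-1}\nu_k$ under $x\mapsto x/\rho$. This gives
\begin{equation}\label{enk}
\sum_{\theta\in\cD}\int|H_k|^2(u_k/\lambda_k)^{-q}\lesssim a^{-\epsilon}\lambda_k\|\nu_k\|\qquad(0\le q<\tfrac23).
\end{equation}

Let $P$ be a $(t_\theta,|\theta|)$-plank. Since $\operatorname{supp}\mu$ has bounded diameter, $\rho P\cap\operatorname{supp}\mu$ is covered by $O(\rho^{-1}|\theta|^{-1})$ balls of radius $\rho$. Thus $\nu_k(\rho P)\lesssim2^ka\rho/|\theta|$. By \eqref{tile}, with $\ell=\rho|\theta|^{-2}$,
\begin{equation}\label{lu}
\ell u_k\lesssim\lambda_k .
\end{equation}

Let $c=\min\{1/10,2-p\}$. Since $\sum_k\min\{u/\lambda_k,\lambda_k/u\}^c\lesssim1$, Cauchy--Schwarz gives
\[
|H|^2\lesssim\sum_k\sum_\pm|H_k|^2(u/\lambda_k)^{\pm c}.
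\]
We have $u\ge u_k$, $p-2\pm c\le0$ and $|\theta|\ell^{1/2}=\rho^{1/2}$. Using these facts, and then \eqref{lu} and $p\ge3/2$, we get
\begin{align*}
|\theta|\ell^{p-1}|H|^2u^{p-2}&\lesssim\rho^{1/2}\sum_k\sum_\pm|H_k|^2(\ell u_k)^{p-\frac32}u_k^{-1/2}(u_k/\lambda_k)^{\pm c}\\
&\lesssim\rho^{1/2}\sum_k\sum_\pm\lambda_k^{p-2}|H_k|^2(u_k/\lambda_k)^{-\frac12\pm c}.
\end{align*}
Since $\frac12+c<\frac23$, Lemma~\ref{Lloc} and \eqref{enk} give
\[
W_\rho\lesssim\rho^{1/2}a^{-\epsilon}\sum_k\lambda_k^{p-1}\|\nu_k\|=\rho^{\frac32-p}a^{p-1-\epsilon}\sum_k2^{k(p-1)}\|\nu_k\| .
\]
This proves \eqref{Wrho}, and with it Theorem~\ref{T2}.\qed

\section{The upper bounds for tubes}

Cover $\R^3$ by boundedly overlapping balls $B$ of radius $1/10$. Each tube meets $O(1)$ of them. So it suffices to prove \eqref{main} on one ball $B$, uniformly in $B$, assuming that all tubes meet $B$. They then lie in the concentric ball $B'$ of radius $3/2$. Under (B) we consider only balls $B$ which meet $B(0,1)$.

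\subsection*{A normal form}
Vertical translations and rotations about the $z$-axis preserve $\alpha=dz-x\,dy+y\,dx$. So we may assume that $B$ has centre $(R,0,0)$ with $R\ge0$. Put $\varkappa=(1+R^2)^{-1}$, and use the orthonormal coordinates
\[
X=x-R,\qquad Y=\sqrt\varkappa\,(y+Rz),\qquad Z=\sqrt\varkappa\,(z-Ry).
\]
Let $\Psi(X,Y,Z)=(X',Y',Z')=(X,Y,Z)/(1+\varkappa RX)$. Then
\begin{align*}
\sqrt\varkappa\,\alpha&=dZ+\varkappa R(X\,dZ-Z\,dX)-\varkappa(X\,dY-Y\,dX)\\
&=(1+\varkappa RX)^2\big(dZ'-\varkappa(X'dY'-Y'dX')\big).
\end{align*}
Since $\varkappa R\le1/2$, the projective map $\Psi$ is uniformly bi-Lipschitz on the concentric ball of radius $7/4$. There it and its inverse preserve segments and convex sets.

Each $\Psi(T)$ therefore lies within $O(\delta)$ of a line on which $dZ'=\varkappa(X'dY'-Y'dX')$. Such a line is not vertical. After splitting $\T$ into two families, and rotating $(X',Y')$ by $\pi/2$ for one of them, we may assume that $|dY'/dX'|\le1$. The line is then
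\begin{equation}\label{line}
\Gamma_x(t)=\big(t,\ x_1+x_2t,\ -\varkappa(2x_0+x_1t)\big)
\end{equation}
for some $x=x^T$ with $|x_1|,|x_2|\lesssim1$. The map
\[
\Xi(X',Y',Z')=(t,y_0,y_1)=\big(X',\ \tfrac12(X'Y'-Z'/\varkappa),\ Y'\big)
\]
has Jacobian $1/(2\varkappa)$ and sends $\Gamma_x(t)$ to $(t,\pi_tx)$. It sends $\Psi(T\cap B)$ into
\[
\{|t|\le1,\ |y_0-f_x(t)|\le C\delta/\varkappa,\ |y_1-f_x'(t)|\le C\delta\}.
\]
Let $R_T=x^T+C_1([-\delta/\varkappa,\delta/\varkappa]\times[-\delta,\delta]^2)$. If $C_1$ is large, then $\pi_t(\delta^{-1}\one_{R_T})\ge1$ on the set just displayed. Define $\mu$ and $h$ by
\[
\mu=\delta^{-1}\sum_T\one_{R_T},\qquad h\mu=\delta^{-1}\sum_T|c_T|\one_{R_T}.
\]
A change of variables and Jensen's inequality give, respectively,
\begin{equation}\label{transfer}
\int_B\Big|\sum_Tc_T\one_T\Big|^p\lesssim\varkappa\int_{-1}^1\|\pi_t(h\mu)\|_p^p\,dt,\qquad\int h^pd\mu\lesssim\frac{\delta^2}\varkappa\sum_T|c_T|^p .
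\end{equation}

\subsection*{The ball condition for $\mu$}
Let $\delta\le r\le1$, and consider the tubes $T$ for which $R_T$ meets a given ball of radius $r$. Their parameters differ by $O(\max\{r,\delta/\varkappa\})$ in $x_0$, and by $O(r)$ in $x_1$ and $x_2$. By \eqref{line}, the sets $\Psi(T)$ lie in a convex subset of $\Psi(B')$ of volume $O(r\max\{\varkappa r,\delta\})$. Under (W), the number of these tubes is therefore
\[
O\big(\delta^{-2}r\max\{\varkappa r,\delta\}\big).
\]
Under (B) we have $\varkappa\sim1$, and these tubes lie in $B'$ within $O(r)$ of one line. They split into $O(1)$ classes, each contained in a tube of length $2$ and radius $\min\{Cr,1\}$. So the same count holds.

Each $R_T$ contributes $O(\delta\min\{r,\delta/\varkappa\})$ to the mass of the ball. Hence this mass is $O(r^2)$. The case $r=\delta$ of the count shows that $\mu$ has density $O(\delta^{-1})$. Thus
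\[
\mu(B(x,r))\lesssim r^2\min\{1,r/\delta\}\qquad(0<r\le1).
\]

\subsection*{Conclusion}
Cut $\mu$ into its restrictions to the slabs $m\le x_0<m+1$, $m\in\mathbb Z$. These have supports of bounded diameter. For each $|t|\le1$ their projections have bounded overlap. Apply Theorem~\ref{T2}, with $\epsilon=1/4$, to a constant multiple of each piece. We have
\[
A\lesssim\sum_{\delta\le\rho\le1}\rho^{\frac32-p}+\delta^{\frac32-p}\sum_{\rho<\delta}(\rho/\delta)^{1/4}\lesssim K_p(\delta)^p .
\]
With \eqref{transfer}, this proves the upper bound in Theorem~\ref{T1} for $3/2\le p<2$. The case $p=1$ is trivial. The case $p=\infty$ follows from $\pi_t\mu\lesssim\delta^{-1}$, which holds because $\mu$ has density $O(\delta^{-1})$ and $|x_2|\lesssim1$ on its support. Riesz--Thorin interpolation gives the remaining exponents.

For Corollary~\ref{C1}, cover $S^2$ by boundedly overlapping $\delta$-caps. For each cap choose an $SL_2$ tube, with direction in the cap, on which the average of $|f|$ is at least half the supremum of $f_\delta^*$ over the cap. These tubes satisfy (W). The dual of \eqref{main} gives $\|f_\delta^*\|_q\lesssim K_{q'}(\delta)\|f\|_q$, which is the stated upper bound. Taking $q=3$ and $f=\one_{\cN_\delta(S)}$ gives $|U|\lesssim\cL^2|\cN_\delta(S)|$.

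\begin{remark}\label{Rglobal}
The lines $\lambda\mapsto(R+\lambda,\,m\lambda/R,\,z_0+m\lambda)$ are $SL_2$ lines. Take $R=1/\delta$, and let $(m,z_0)$ range over $C\delta\mathbb Z^2\cap[0,1]^2$ with $C$ large. The tubes starting at $\lambda=0$ satisfy (B), there are $\sim\delta^{-2}$ of them, and their union has volume $O(\delta)$. So $\int(\sum_T\one_T)^p\gtrsim\delta^{1-p}$. Hence under (B) alone, \eqref{main} on $\R^3$ fails with $K=C_\epsilon\delta^{-\epsilon}$ for every $p>1$.
\end{remark}

\section{Sharpness}\label{Ssharp}

For $i\ge1$ put $t_i=\sin\log i$ and $t_i'=\sin\log(i-\log_2i)$. Define compact sets of polynomials in $s$, and hence compact subsets of $\R^3$, by
\begin{align*}
\Sigma_1&=\Big\{\sum_{i\ge1}\alpha_i2^{-i}\frac{(s-t_i)^2}2:\alpha_i=\pm1\Big\},\\
\Sigma_2&=\Big\{\sum_{i\ge1}\beta_i2^{-i}(s-t_i'):\beta_i=\pm2\Big\},
\end{align*}
and let $\Sigma=\Sigma_1+\Sigma_2$. A point of $\Sigma$ has
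\begin{equation}\label{digits}
x_2=\sum_i\alpha_i2^{-i},\qquad x_1=\sum_i\beta_i2^{-i}-\sum_i\alpha_i2^{-i}t_i .
\end{equation}
Choosing first the $\alpha_i$ and then the $\beta_i$, we see that $(x_1,x_2)$ takes every value in $[-1,1]^2$.

\begin{lemma}\label{Lcon}
We have $|\cN_\delta(\pi_t\Sigma)|\lesssim\cL^{-2}$, uniformly for $|t|\le1$.
\end{lemma}

\begin{proof}
Let $c>0$ be a small absolute constant. Choose $v\in[c\cL,e^{2\pi}c\cL]$ with $\sin\log v=t$. Put $m=\lceil v\rceil$ and $m'=m+\lceil\log_2m\rceil$. Then $m'-\log_2m'=m+O(1)$, so
\[
|t_{m+i}-t|+|t'_{m'+i}-t|\lesssim(i+1)/m\qquad(i\ge0).
\]
Fixing the digits $\alpha_i$ with $i<m$, we see that $\pi_t\Sigma_1$ is covered by $2^m$ axis-parallel rectangles of size $C2^{-m}m^{-2}\times C2^{-m}m^{-1}$. Likewise $\pi_t\Sigma_2$ is covered by $2^{m'}$ rectangles of size $C2^{-m'}m^{-1}\times C2^{-m'}$.

Since $2^{m'}\sim m2^m$, these two sizes are comparable. Hence $\pi_t\Sigma$ is covered by $O(m4^m)$ rectangles of comparable size, each of area $O(4^{-m}m^{-3})$. If $c$ is small, their sides exceed $\delta$. The lemma follows, as $m\sim\cL$.
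\end{proof}

\subsection*{The range $p\le3/2$}
From now on $\varkappa=1$ in \eqref{line} and in $\Xi$. Then $\Gamma_x$ is an $SL_2$ line with direction $(1,x_2,-x_1)$. For a small constant $c>0$, let
\[
S=\{\Gamma_x(t):x\in c\Sigma,\ |t|\le1/2\}.
\]
This compact subset of $B(0,3/4)$ contains a unit $SL_2$ segment in each direction of a nonempty open set. The map $\Xi$ sends $\cN_\delta(S)$ into $\{(t,y):|t|\le1,\ y\in\cN_{C\delta}(c\,\pi_t\Sigma)\}$. By Lemma~\ref{Lcon}, $|\cN_\delta(S)|\lesssim\cL^{-2}$.

The set $\cN_\delta(S)$ contains $\sim\delta^{-2}$ $SL_2$ tubes with $\delta$-separated directions. For these tubes H\"older's inequality gives
\[
\Big\|\sum_T\one_T\Big\|_p\gtrsim|\cN_\delta(S)|^{\frac1p-1}\gtrsim\cL^{2-2/p}.
\]
Testing on $f=\one_{\cN_\delta(S)}$ gives the lower bound $\cL^{2/q}$ for the maximal operator. Finally, use finitely many translates of $c\Sigma$ in the definition of $S$, and add the rotations of the resulting sets by $\pi/2$ about the $z$-axis. This covers any compact set of directions that avoids $(0,0,\pm1)$.

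\subsection*{The range $p>3/2$}
We use the plank example of \cite{H}. Take the tubes on $\Gamma_x$ centred at $\Gamma_x(0)$, where $x_0=0$, $(x_1,x_2)\in C\delta\mathbb Z^2$, $|x_1|\le\delta^{1/2}$ and $|x_2|\le1$. There are $\sim\delta^{-3/2}$ of them. They lie in $B(0,1)$ and have $\delta$-separated directions.

Each tube meets the box $V=[-3\delta^{1/2},3\delta^{1/2}]^2\times[-3\delta,3\delta]$ in volume $\gtrsim\delta^{5/2}$. So $\sum_T\one_T$ has average $\gtrsim\delta^{-1}$ on $V$, and
\[
\Big\|\sum_T\one_T\Big\|_p\gtrsim\delta^{\frac2p-1}\sim\delta^{\frac3{2p}-1}(\delta^2\#\T)^{1/p}.
\]
Similarly $(\one_V)^*_\delta\gtrsim\delta^{1/2}$ on a set of directions of measure $\sim\delta^{1/2}$. This gives the lower bound $\delta^{\frac12-\frac3{2q}}$ for the maximal operator. Theorem~\ref{T1} and Corollary~\ref{C1} are proved.

\begin{proof}[Proof of Corollary~\ref{C2}]
If $b>2$, apply Theorem~\ref{T2} to a constant multiple of $\mu$, with $p=3/2$ and $b(\frac12-\epsilon)>1$.

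Let $0<b<2$. Let $\mu_0$ be the probability measure on $\Sigma$ given by independent fair signs. By \eqref{digits}, its image in the $(x_1,x_2)$-plane has bounded density.

Let $\mathcal C$ be a Cantor set on the $x_0$-axis whose $k$th stage consists of $2^k$ intervals of length $\exp(-C2^{k/b})$, with $C$ large. Let $\mu_1$ be its natural measure. An interval of length $r<1/2$ has $\mu_1$-mass $O((\log\frac1r)^{-b})$, and $\mathcal C$ is covered by $O((\log\frac1r)^b)$ such intervals.

Hence $\mu=\mu_0*\mu_1$ satisfies $\mu(B(x,r))\lesssim r^2(\log\frac1r)^{-b}$. It is supported on $\Sigma+\mathcal C$. By Lemma~\ref{Lcon}, $|\pi_t(\Sigma+\mathcal C)|\lesssim\cL^{b-2}$ for every small $\delta$. Let $\delta\to0$.
\end{proof}

\end{document}
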